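\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{note}[thm]{Note}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Smoothable normal crossing surfaces]{Canonical rings of smoothable\\ normal crossing surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A complex surface $X$ is called {\it normal crossing}, or {\it nc}, if it is analytically locally a union of coordinate planes in $\CC^3$. Three planes meet at a {\it triple point}, and the irreducible components of $\Sing X$ are the {\it double curves}. A projective $X$ is {\it of general type} if $\omega_X$ is big on every irreducible component. Its canonical ring is
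$$
R(X):=\sum_{m\geq 0}H^0(X,\omega_X^m).
$$
A {\it smoothing} of $X$ is a flat, projective morphism $\pi:\cX\to T$ to a smooth pointed curve such that $X_0\cong X$ and $X_t$ is smooth for $t\neq 0$.

Koll\'ar \cite[Prop.~1]{Kol11} found an irreducible, projective, nc surface of general type whose canonical ring is not finitely generated. He left open whether this can happen for a smoothable surface. We show that it can, and we determine exactly when it does.

\begin{thm}\label{thm1}
There is an irreducible, projective, nc surface $X$ of general type, constructed in (\ref{surface}), such that $R(X)$ is not finitely generated and $X$ has a smoothing with $\omega_{X_t}$ ample for $t\neq 0$.
\end{thm}

\begin{thm}\label{thm2}
Let $X$ be a connected, projective, nc surface of general type with a smoothing $\cX\to T$. The following are equivalent.
\begin{enumerate}
\item $R(X)$ is finitely generated.
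\item No double curve $C\cong\PP^1$ of $X$ contains exactly one triple point.
\item $h^0(X,\omega_X^m)=h^0(X_t,\omega_{X_t}^m)$ for all $m\geq 1$ and all $t$.
\end{enumerate}
The 3-fold $\cX$ is singular along every curve that violates (2). In particular, (1--3) hold if $\cX$ has isolated singularities.
\end{thm}

The proof starts from a criterion that needs no smoothing and holds for semi-log-canonical (slc) varieties of any dimension. The notation is explained in (\ref{sections}).

\begin{thm}\label{thm3}
Let $X$ be a projective slc variety of general type. Its canonical ring is finitely generated iff
\begin{enumerate}
\item the log canonical ring $\bar R$ of its normalization is finitely generated, and
\item the asymptotic vanishing order $\mu$ of $\bar R$ on the normalized conductor is invariant under the gluing involution.
\end{enumerate}
\end{thm}

For nc surfaces the first condition always holds, and the second can be read off from a Zariski decomposition; see (\ref{zariski}).

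The earlier positive results give sufficient conditions. Semi-ampleness descends from the normalization by \cite{FG14, HX16}. Ambro and Koll\'ar \cite[Cor.~10]{AK19} prove finite generation for nc varieties of dimension $\leq 4$ whose stable base locus contains no stratum. Landi \cite{Lan26} gives a relative sufficient condition for semi-dlt pairs, and also works with the finiteness of $\bar R$ over the canonical ring. The ``if'' part of Theorem \ref{thm3} follows Fujino's method of admissible sections \cite{Fuj00}. Theorems \ref{thm1} and \ref{thm2} use only the ``only if'' part.

The main point in Theorem \ref{thm2} is a substitute for the triple point formula \cite{Per77, Fri83}. When $\cX$ has non-isolated singularities, the double curves may be smoothed at different orders in $t$, and the formula can fail by an arbitrary amount. We show that an inequality survives on the curves that are smoothed first. This rules out finite generation whenever (\ref{thm2}.2) fails. The minimal model program of the family in Theorem \ref{thm1} contracts no divisor, so this family realizes the scenario with flips described in the introduction of \cite{Kol11}.

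\begin{say}[Sections and the normalization]\label{sections}
Let $X$ be a projective slc variety of general type, $n:\bar X\to X$ its normalization and $\bar D\subset\bar X$ the conductor. The normalization $D^\nu$ of $\bar D$ carries the gluing involution $\tau$. Set
$$
R:=\sum_{m\geq0}H^0\bigl(X,\omega_X^{[m]}\bigr),\qquad
\bar R:=\sum_{m\geq 0}H^0\bigl(\bar X,\OO_{\bar X}(mK_{\bar X}+m\bar D)\bigr).
$$
By the Poincar\'e residue map, $s\in\bar R_m$ restricts to a rational $m$-canonical form on $D^\nu$. By \cite[5.8]{Kol13},
$$
R_m=\bigl\{s\in \bar R_m:\ \tau^*(s|_{D^\nu})=(-1)^m s|_{D^\nu}\bigr\}.
\eqno{(\ref{sections}.1)}
$$

{\it Claim} (\ref{sections}.2). $R$ is finitely generated iff $\bar R$ is finitely generated and finite over $R$.

Indeed, since $K_{\bar X}+\bar D$ is big on every component, there is a homogeneous non-zerodivisor $h\in\bar R$ that vanishes along $\bar D$. By (\ref{sections}.1), $h\bar R$ is an ideal of $R$. If $R$ is Noetherian, then $\bar R\cong h\bar R$ is a finite $R$-module. The converse is the Artin--Tate lemma.

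\medskip

Fix an even $r>0$ such that $rK_X$ is Cartier. Let $v$ be a divisorial valuation of a component of $D^\nu$. For $r\mid m$ and $s\in \bar R_m$, let $v(s)\in[0,\infty]$ be the order of $s|_{D^\nu}$ as a section of the pull-back of $\omega_X^{[m]}$. Define
$$
\mu(v):=\inf\bigl\{v(s)/m:\ s\in\bar R_m,\ m>0,\ r\mid m\bigr\}\in[0,\infty].
$$
Condition (\ref{thm3}.2) says that $\mu(\tau v)=\mu(v)$ for every $v$.
\end{say}

\begin{say}[Zariski decomposition]\label{zariski}
Let $X$ be a projective nc surface of general type. Then $\bar X$ is smooth, $\bar D$ is nodal, $\tau$ has no fixed points and $D^\nu/\tau$ is the normalization of $\Sing X$.

We use the minimal model program and abundance for log surfaces \cite{Fuj12}. The program for $(\bar X,\bar D)$ successively contracts curves with negative self-intersection and negative log canonical degree. It gives
$$
K_{\bar X}+\bar D=P+N,
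$$
where $P$ is the pull-back of the log canonical class of the minimal model, and $N$ is effective with support equal to the exceptional locus. The divisor $P$ is big and semi-ample, $\Supp N$ is negative definite, and $\bar R_m=H^0(\bar X,mP)$ for divisible $m$. Every curve of negative log canonical degree lies in $\Supp N$.

Thus $\bar R$ is finitely generated. For a point $p\in D^\nu$, the number $\mu(p)$ is the multiplicity of $N|_{D^\nu}$ at $p$. It is $\infty$ on the components that map into $\Supp N$.

\medskip

{\it Claim} (\ref{zariski}.1). If neither branch of a node $p\in\bar D$ lies in $\Supp N$, then $p\notin\Supp N$.

Otherwise, consider the first step of the program that contracts a curve $A$ through $p$. At that stage $p$ is still a smooth point. Let $D$ be the boundary and $D'$ the sum of its components other than $A$. Both branches at $p$ belong to $D'$, so $D'\cdot A\geq2$. Since $A^2<0$, adjunction gives
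$$
(K+D)\cdot A\geq (K+A)\cdot A+D'\cdot A\geq -2+2=0,
$$
a contradiction.

\medskip

If a double curve $C$ has geometric genus $g$ and has $b$ branches through triple points, then $\deg\omega_X|_C=2g-2+b$. Hence
$$
\deg\omega_X|_C<0\iff C\cong\PP^1 \mbox{ and $C$ contains at most one triple point.}
\eqno{(\ref{zariski}.2)}
$$
\end{say}

\begin{say}[A family of 3-folds]\label{ambient}
Let $G=\langle\gamma\rangle$ be cyclic of order 3. We construct an open neighborhood $T$ of $0\in{\mathbb A}^1_t$ and a smooth, projective family of 3-folds $\cV\to T$ with a free $G$-action over $T$. Its central fiber $V$ is irreducible, and it has the following properties.
\begin{enumerate}
\item There is an equivariant morphism $c:\cV\to\bar\cV$ of projective $T$-schemes that contracts three disjoint curves $E_0,E_1,E_2\subset V$ to three points and is an isomorphism elsewhere. The $E_i\cong\PP^1$ are permuted cyclically by $G$.
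\item The conormal bundle of $E_i$ is $\OO(1)^{3}$ in $\cV$ and $\OO(1)\oplus\OO(2)$ in $V$.
\item There are line bundles $A_0,A_1,A_2$ on $\cV$, permuted by $G$, with $A_i\cdot E_j=\delta_{ij}$.
\end{enumerate}

Let $\bar Q\subset\PP^6$ be the cone over the Segre variety $\PP^1\times\PP^2$, with vertex $o$. It has a small resolution $Q\to\bar Q$ which is a $\PP^3$-bundle over $\PP^1$. The exceptional set is a section $E$. Its conormal bundle is $\OO(1)^3$, whose global sections are the linear forms on the affine cone.

To get a free action we follow Godeaux and Serre. Let $G$ permute the factors of $Q^3$ and of $\bar Q^3$, and embed $W:=\bar Q^3/G$ into a projective space. Let $\Sigma\subset W$ be the image of the union of $\Sing(\bar Q^3)$ and the diagonal. Then $\dim W=12$ and $\dim\Sigma=8$. Pick $q\neq o$ and let $w\in W$ be the image of $(o,q,q)$.

Take general quadrics $h_1,\dots,h_9$ through $w$ and a general quadric $h_0$. Define $\cV\subset Q^3\times{\mathbb A}^1$ and $\bar\cV\subset \bar Q^3\times{\mathbb A}^1$ by
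$$
h_1=\dots=h_8=h_9-th_0=0.
$$
The first eight equations cut $\Sigma$ in a finite set. So only finitely many fibers have points over $\Sigma$, and the only such points of $V$ lie over $w$. They form the curve $E_0:=E\times q\times q$ and its translates. By Bertini's theorems, $V\setminus\bigcup E_i$ is a smooth, irreducible 3-fold.

Analytically, $(W,w)\cong(\bar Q,o)\times(\CC^8,0)$, and the functions $h_i/h_0$ for $i\geq 1$ have general linear terms. We can solve $h_1=\dots=h_8=0$ for the coordinates on $\CC^8$. This identifies a neighborhood of $E_0\subset\cV$ with a neighborhood of $E\subset Q$, and $dt$ becomes a general section of $\OO(1)^3$.

Such a section vanishes nowhere, so $t$ is a smooth morphism along $E_0$. The conormal bundle of $E_0$ in $V$ is a quotient of $\OO(1)^3$ of rank 2 and degree 3, hence it is $\OO(1)\oplus\OO(2)$. Now restrict to a small enough $T$. For $A_i$ take the pull-back of $\OO_{\PP^1}(1)$ from the corresponding factor of $Q^3$.
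\end{say}

\begin{exmp}\label{surface}
Let $H$ denote the pull-back of $\OO_W(1)$. It is ample on $\bar\cV$ and trivial on the $E_i$. For $d\gg0$ consider the line bundles on $\cV$
\begin{align*}
M&:=dH-A_0-2A_1+A_2,\\
L&:=M+\gamma^*M+(\gamma^2)^*M=3dH-2(A_0+A_1+A_2).
\end{align*}
The second has a natural $G$-linearization. Let $S\subset V$ be the zero set of a general $s\in H^0(V,M)$. The surface of Theorem \ref{thm1} is
$$
X:=(S\cup\gamma S\cup\gamma^2S)/G\ \subset\ V/G.
$$
\end{exmp}

We prove the three theorems in reverse order.

\begin{say}[Proof of (\ref{thm3})]
Assume that $R$ is finitely generated. By (\ref{sections}.2), $\bar R$ is finitely generated and integral over $R$. Let $m$ be a positive multiple of $r$. Every $s\in\bar R_m$ satisfies an equation
$$
s^j+a_1s^{j-1}+\dots+a_j=0,\qquad a_i\in R_{im}.
$$
The $a_i$ come from $X$, so $v(a_i)=(\tau v)(a_i)\geq im\,\mu(\tau v)$. The equation then forces $v(s)\geq m\,\mu(\tau v)$. Thus $\mu(v)\geq\mu(\tau v)$, and equality follows by symmetry.

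Conversely, assume (\ref{thm3}.1--2). We show that the homogeneous elements of $R$ of positive degree have no common zero on $X^c:=\Proj\bar R$. Then $\bar R$ is finite over $R$, and (\ref{sections}.2) applies.

Let $D_1\subset\bar D$ be the union of the components on which $\mu$ is finite. Its normalization $D_1^\nu$ is $\tau$-invariant. Sections of positive degree vanish on the other components, so (\ref{sections}.1) has to be checked only on $D^\nu_1$. Below, $m$ is even, large and sufficiently divisible.

\medskip

{\it The case of nc surfaces.} Write $P|_{D_1^\nu}=K_{D_1^\nu}+\Theta$, where $\Theta$ is the sum of the points over the nodes of $\bar D$, minus $N|_{D_1^\nu}$. This divisor is $\tau$-invariant by assumption. It is effective, being the different on the minimal model. By (\ref{zariski}.1), its points of coefficient 1 are exactly the points over the nodes of $D_1$.

Fix $p\in D^\nu_1$. An even multiple of $K_{D_1^\nu}+\Theta$ has a section $u_0$ that is nonzero at $p$ and $\tau p$ and has residue 1 at every point of coefficient 1. On components of positive degree this follows from ampleness. On a component of degree 0 the bundle is trivial, and there are at most two points of coefficient 1. If there are two, the pair is $(\PP^1,0+\infty)$ and we use an even power of $dz/z$.

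The product $u:=u_0\cdot\tau^*u_0$ is $\tau$-invariant and nonzero at $p$. Let $m$ be its degree. Its residues over the nodes of $D_1$ all equal 1, so it descends to a section of $\OO_{D_1}(mP)$.

Set $N':=\lceil N\rceil-(\bar D-D_1)$. This divisor is effective and supported in $\Supp N$, so $H^0(mP+N')=H^0(mP)$. Moreover,
$$
mP+N'-D_1=K_{\bar X}+\lceil(m-1)P\rceil
$$
has no $H^1$ by Kawamata--Viehweg vanishing for surfaces \cite[5.1]{Sak84}. Hence $u$ extends to a section of $mP$, which lies in $R_m$. So there is no common zero on the image of $D_1$ in $X^c$. The sections that vanish on this image lie in $R$, and they have no other common zero.

\medskip

{\it The general case.} We use the generation by pre-admissible sections. It was proved in \cite[Sec.~4]{Fuj00} in low dimensions and in \cite[Sec.~4]{FG14} in general; see \cite[Sec.~4]{Fuj25} for a detailed treatment. It contains the following statement.

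\begin{quote}
Let $(Y,D_Y)$ be a projective, pure dimensional, $\mathbb Q$-factorial dlt pair, possibly disconnected, with $D_Y$ reduced and $K_Y+D_Y$ semi-ample. For divisible $m$, the sheaf $\OO_Y(mK_Y+mD_Y)$ is generated by sections $s$ that satisfy $\psi^*(s|_{C'})=s|_C$ for all components $C,C'$ of $D_Y$ and all crepant birational maps $\psi:(C,\Diff_C)\dashrightarrow(C',\Diff_{C'})$.
\end{quote}

Since $\bar R$ is finitely generated and $K_{\bar X}+\bar D$ is big, $(X^c,D^c)$ is the log canonical model of $(\bar X,\bar D)$, where $D^c$ is the birational transform of $\bar D$. On a common log resolution with projections $\alpha,\beta$ we have
$$
\alpha^*(K_{\bar X}+\bar D)=\beta^*(K_{X^c}+D^c)+N,
$$
with $N$ effective and $\beta$-exceptional. The components of $D_1$ do not appear in $N$. If $v$ is a valuation of one of them, then $\mu(v)$ is the order along $v$ of the restriction of $N$.

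In particular, the components of $D_1$ have discrepancy $-1$ with respect to $(X^c,D^c)$. Take a $\mathbb Q$-factorial, crepant, dlt model $(Y,D_Y)\to(X^c,D^c)$ on which all of them appear as divisors \cite[Sec.~1.4]{Kol13}. Let $C\subset D_Y$ be one of these divisors and $v$ a divisorial valuation of $C$. Restricting the displayed formula gives
$$
a(v,C,\Diff_C)=a(v,D^\nu,\Diff_{D^\nu})+\mu(v).
$$
Both terms on the right are $\tau$-invariant. So $\tau$ induces crepant birational maps between these components of $D_Y$. The sections in the quoted statement therefore belong to $R_m$, and they have no common zero on $X^c$. \qed
\end{say}

\begin{say}[Local computation at a double point]\label{loc1}
Let $\cX\to T$ be a smoothing of an nc surface $X$, and $t$ a local parameter at $0$. Each local branch of a double curve lies on two sheets of $X$. The tensor product of its normal bundles in these sheets defines a line bundle $\Lambda$ on $D^\nu/\tau$. In other words, $\Lambda$ is the norm of the normal bundle of the immersion $D^\nu\to\bar X$.

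Let $C$ be a double curve. Away from the triple points, $\cX$ has a local analytic equation
$$
xy=t^k\bigl(\varphi(z)+t\,\varphi_1(z,t)\bigr),\qquad k\geq1,\quad\varphi\not\equiv0.
$$
The right hand side is not identically zero because the nearby fibers are smooth.

Where $\varphi\neq0$, the 3-fold has a transversal $A_{k-1}$ singularity. So $k=k(C)$ depends only on $C$; we call it the {\it order} of $C$. At such points the divisors of $x$ and $y$ are $k$ times the two sheets of $X$. Thus $x,y$ are unique up to units and interchange, and $\varphi=(xy/t^k)|_C$. It follows that
$$
\varphi_C:=\varphi\cdot\partial_x\otimes\partial_y
$$
is independent of the coordinates. It is a nonzero holomorphic section of $\Lambda$ on the complement of the triple points in $C$.
\end{say}

\begin{say}[Local computation at a triple point]\label{loc2}
Write $X=(xyz=0)$ near a triple point, and let $k_x,k_y,k_z$ be the orders of the three axes.

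\medskip

{\it Claim.} On the $x$-axis the section $\varphi_C$ is meromorphic at the origin. Furthermore,
\begin{enumerate}
\item if $k_x\leq k_y$, it has at most a simple pole;
\item if $k_x<k_y$, it has no pole.
\end{enumerate}

\medskip

Write $\cX=(F=0)$ with $F\equiv xyz \bmod t$. Fix $e>\max(k_x,k_y,k_z)$ and compute modulo $t^e$. Substitutions such as $z\mapsto z+t^ju$ remove, order by order in $t$, all terms of $F-xyz$ that are divisible by $xy$, $yz$ or $zx$. So we may assume that
$$
F=xyz+a(t)+f(x,t)+g(y,t)+h(z,t),
$$
where $t\mid a$, $xt\mid f$, $yt\mid g$ and $zt\mid h$.

Near a point $x\neq 0$ of the $x$-axis, the Morse lemma with parameters gives
$$
F=xy'z'+\Phi_x(x,t),\qquad y'\equiv y,\quad z'\equiv z \bmod t.
$$
Here $\Phi_x$ is the critical value of $F$ as a function of $(y,z)$. Thus $k_x=\ord_t\Phi_x$, and $\varphi_C$ is the leading coefficient in $t$ of
$$
-x^{-1}\Phi_x\cdot\partial_y\otimes\partial_z.
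\eqno{(\ref{loc2}.3)}
$$
Note that $\partial_y\otimes\partial_z$ generates $\Lambda$ at the origin.

The critical point is the solution of
$$
y=-x^{-1}\,\partial h/\partial z,\qquad z=-x^{-1}\,\partial g/\partial y.
$$
Set $b:=\ord_tg$. Solving by iteration, we see that $y$ and $z$ lie in $tx^{-1}\CC[x^{-1}][[t]]$ and that $t^b\mid z$. Hence each of $xyz$, $g(y,t)$ and $h(z,t)$ lies in $t^{b+1}x^{-1}\CC[x^{-1}][[t]]$. That is,
$$
\Phi_x=a(t)+f(x,t)+\Psi_x,\qquad \Psi_x\in t^{b+1}x^{-1}\CC[x^{-1}][[t]].
$$
In particular, $\varphi_C$ is meromorphic.

In the same way, $\Phi_y=a(t)+g(y,t)+\Psi_y$. These three summands involve only zero, positive and negative powers of $y$, respectively, so they cannot cancel. Therefore
$$
k_y\leq\min(\ord_ta,\ b).
$$
If $k_x\leq k_y$, then $\Psi_x$ does not contribute to the leading coefficient of $\Phi_x$, which is thus holomorphic. If $k_x<k_y$, then $a$ does not contribute either, and the leading coefficient is divisible by $x$. The claim follows from (\ref{loc2}.3).

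Some assumption on the orders is needed. For $xyz=t(x-y^j)$ they are $(1,1,j+1)$, and the section on the $z$-axis has a pole of order $j+1$.
\end{say}

\begin{prop}\label{index}
Let $X$ be a smoothable, projective, nc surface and $\Gamma$ a nonempty union of double curves. Assume that $\Gamma$ has at least two branches at every triple point that it contains. Then the intersection form on the components of $\bar D$ over $\Gamma$ is not negative definite.
\end{prop}

\begin{proof}
Let $\Gamma_0$ be the union of those components of $\Gamma$ that have the smallest order. Let $Z$ be the sum of the components of $\bar D$ over $\Gamma_0$. Since $Z$ is a nodal curve,
$$
Z^2=\deg\bigl(\Lambda|_{\Gamma_0^\nu}\bigr)+2\cdot\#\{\mbox{nodes of }Z\},
$$
where $\Gamma_0^\nu$ is the normalization. We compute the degree using the sections $\varphi_C$, which have poles only at triple points.

Consider a triple point where $\Gamma_0$ has $j\geq1$ branches. There are $\binom j2$ nodes of $Z$ over it. If $j\geq2$, each branch has at most a simple pole by (\ref{loc2}.1). So this point contributes at least $j(j-1)-j\geq0$ to $Z^2$. If $j=1$, a second branch belongs to $\Gamma$ and has larger order. Then there is no pole by (\ref{loc2}.2). Thus $Z^2\geq0$.
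\end{proof}

\begin{say}[Proof of (\ref{thm2})]
{\it (1) implies (2).} By Theorem \ref{thm3}, $\mu$ is $\tau$-invariant. So there is a union of double curves $\Gamma$ such that a component of $\bar D$ lies in $\Supp N$ iff it lies over $\Gamma$.

Suppose that $\Gamma$ has exactly one branch at some triple point, say the $z$-axis. The $x$-axis has two preimages, which are interchanged by $\tau$. On the sheet $(y=0)$ it meets $\Supp N$ at the origin, so $\mu>0$ there. On the sheet $(z=0)$ neither axis lies in $\Supp N$, so $\mu=0$ at the origin by (\ref{zariski}.1). This contradicts the invariance of $\mu$.

Since $\Supp N$ is negative definite, (\ref{index}) now shows that $\Gamma$ is empty. Hence $\omega_X$ has nonnegative degree on every double curve, and (2) follows from (\ref{zariski}.2).

\medskip

For the other implications, note that $\cX$ is normal and Gorenstein. By inversion of adjunction \cite[4.9]{Kol13}, the pair $(\cX,X)$ is log canonical. Since $X$ is Cartier and $\cX\setminus X$ is smooth, $\cX$ has canonical singularities. The plurigenera of the smooth fibers are constant. So (3) is equivalent to the surjectivity of all the restriction maps
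$$
\pi_*\omega_{\cX/T}^m\to H^0(X,\omega_X^m).
\eqno{(*)}
$$

{\it (2) implies (3).} A double curve $C\cong\PP^1$ without triple points would have its preimage in $\Supp N$. This is impossible by (\ref{index}), applied to $\Gamma=C$. Together with (2) and (\ref{zariski}.2), this shows that no double curve has negative canonical degree.

Let $A\subset\bar X$ be a curve with $(K_{\bar X}+\bar D)\cdot A<0$. Then $A^2<0$ and $A\not\subset\bar D$, so $A$ is a $(-1)$-curve disjoint from $\bar D$. Over an \'etale neighborhood of $0\in T$ it extends to a family $\mathcal A$ of $(-1)$-curves in the smooth locus of $\pi$. We blow $\mathcal A$ down to a section. The new family is projective: if $B$ is $\pi$-ample, then $B+(B\cdot A)\mathcal A$ descends to a relatively ample divisor. This operation preserves our assumptions and all plurigenera. After finitely many steps we may assume that $\omega_X$ is nef.

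The generic fiber is then a minimal surface of general type, so its canonical class is semi-ample. After shrinking $T$, the divisor $K_{\cX}$ is thus $\pi$-nef and $\pi$-big. The sheaf $R^1\pi_*\omega_{\cX/T}^m$ is zero for $m\geq2$ by Kawamata--Viehweg vanishing, and it is torsion free for $m=1$ by \cite[2.1]{Kol86}. Hence $(*)$ is surjective.

\medskip

{\it (3) implies (1).} The plurigenera of $X$ grow quadratically, since $h\bar R\subset R$ in (\ref{sections}.2). So the general fiber is of general type, and $\sum_m\pi_*\omega_{\cX/T}^m$ is a finitely generated $\OO_T$-algebra \cite[1.2]{BCHM}. By $(*)$, $R(X)$ is a quotient of it.

\medskip

Finally, let $C\cong\PP^1$ be a double curve with exactly one triple point. The two smooth rational curves $C',C''\subset\bar D$ over it lie in $\Supp N$. Thus
$$
\deg\Lambda|_C=(C')^2+(C'')^2\leq-2.
$$
If $k(C)=1$, then (\ref{loc2}.1) would give $\deg\Lambda|_C\geq-1$. So $k(C)\geq2$, and $\cX$ is singular along $C$. \qed
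\end{say}

\begin{say}[Proof of (\ref{thm1})]
We use the notation of (\ref{ambient}--\ref{surface}) and set $V^\circ:=V\setminus\bigcup E_i$.

\medskip

{\it Normal crossings on $V^\circ$.} Recall that $H$ is ample on $\bar\cV$ and that $c$ is an isomorphism on $V^\circ$. So, for $d\gg0$, the sections in $H^0(V,M)$ embed $V^\circ$ and take arbitrary values at any three of its points. In particular, $S$ is irreducible.

Let $J\subset G$ be nonempty. The pairs $(s,p)\in H^0(V,M)\times V^\circ$ such that $s$ vanishes on $Jp$ form a vector subbundle of corank $|J|$. Apply generic smoothness to its projection to $H^0(V,M)$. We get that, for general $s$, the three translates of $S$ are smooth and meet transversally on $V^\circ$.

\medskip

{\it Normal crossings along the $E_i$.} Let $I\subset\OO_V$ be the ideal of $\bigcup E_i$. By (\ref{ambient}.2), $M\otimes I^j/I^{j+1}$ is a sum of line bundles of degrees $\geq j-2$. The theorem on formal functions gives $R^1c_*(M\otimes I^2)=0$. By Serre vanishing, $H^1(V,M\otimes I^2)=0$ for $d\gg0$. So the first order jets of $s$ along $E_0,E_1,E_2$ are general and independent of each other.

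Near $E_0$, the three translates of $S$ are therefore defined by sections $s_0,s_1,s_2$ with general first order jets. They are sections of line bundles whose degrees on $E_0$ are $-1,-2,1$. The first two vanish on $E_0$, and their differentials are general elements
$$
ds_0\in H^0\bigl(\OO\oplus\OO(1)\bigr),\qquad
ds_1\in H^0\bigl(\OO(-1)\oplus\OO\bigr).
$$
Up to scalars, $ds_0=(1,\ell)$ for a linear form $\ell$, and $ds_1=(0,1)$. These are independent at every point of $E_0$. Thus $(s_0=0)$ and $(s_1=0)$ are smooth and cross transversally along $E_0$. The section $s_2|_{E_0}$ has a single simple zero. So the third sheet meets $E_0$ once, transversally.

Since $G$ acts freely, $X$ is an irreducible, projective, nc surface with normalization $S$. The image of $E_0$ is a smooth rational double curve with exactly one triple point. Moreover, $n^*\omega_X=(K_V+L)|_S$. The sections of $K_V+L$ embed $V^\circ$ for $d\gg0$, so $X$ is of general type.

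\medskip

{\it The smoothing.} The equation of $X$ is the invariant section
$$
\sigma:=s\cdot\gamma^*s\cdot(\gamma^2)^*s\in H^0(V,L).
$$
We lift it to $\cV$ using the exact sequence
$$
0\to c_*L\stackrel{t}{\longrightarrow}c_*L\to c_*(L|_V).
$$
First we lift $\sigma$ locally on $\bar\cV$. This is clear away from the points $c(E_i)$, and by symmetry it is enough to consider $c(E_0)$.

If a line bundle on $\cV$ has degree $-1$ on $E_0$, then its $R^1c_*$ vanishes at $c(E_0)$, by (\ref{ambient}.2) and the theorem on formal functions. So the sections of its restriction to $V$ lift over a neighborhood of $c(E_0)$. This applies to both factors of
$$
\sigma=s_0\cdot(s_1s_2),
$$
hence $\sigma$ lifts locally. For $d\gg0$ we have $H^1(\bar\cV,c_*L)=0$, so $\sigma$ lifts to some $\tilde\sigma\in H^0(\cV,L)$. Averaging makes $\tilde\sigma$ invariant.

Fix $t_1\in T\setminus\{0\}$, independently of $d$. The bundle $H$ descends to an ample bundle on the smooth 3-fold $V_{t_1}/G$. So, for $d\gg0$, $L$ descends to a very ample bundle there, and its sum with the canonical class is ample. The vanishing of $H^1(\bar\cV,c_*L)$ also shows that
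$$
H^0(\cV,L)^G\to H^0(V_{t_1},L)^G
$$
is onto. Adding an element of $t\cdot H^0(\cV,L)^G$ to $\tilde\sigma$, we can make its restriction to $V_{t_1}$ a general invariant section.

Set $\cX:=(\tilde\sigma=0)/G$. Its fiber over $0$ is $X$, and its fiber over $t_1$ is smooth with ample canonical class. After removing finitely many nonzero points from $T$, the family is flat and all fibers over $t\neq 0$ are smooth with ample canonical class.

Thus $X$ is smoothable and violates (\ref{thm2}.2). By Theorem \ref{thm2}, $R(X)$ is not finitely generated. \qed
\end{say}

\begin{note}
Theorem \ref{thm1} holds in every dimension $\geq2$. Take $X\times Y$, where $Y$ is smooth and projective with $\omega_Y$ ample. Then $\mu(p\times Y)=\mu(p)$ for $p\in D^\nu$, so Theorem \ref{thm3} applies. We do not know whether (\ref{thm2}.1) implies (\ref{thm2}.3) in higher dimensions.

In Theorem \ref{thm2} it is essential that $\omega_X$ be big on every component. Let $C=(f=0)\subset\PP^2$ be a smooth quartic, and blow up $C\times0$ in $\PP^2\times{\mathbb A}^1$. The total space is smooth, and the only double curve of the central fiber has genus 3. All pluricanonical forms vanish on the ruled component. So the canonical ring is $\CC+f\cdot\CC[x,y,z]$, which is not finitely generated.
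\end{note}

\end{document}
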